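\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\xdag}{x^\dag}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{\bf Oversmoothing Tikhonov regularization\\ under pointwise constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies oversmoothing Tikhonov regularization of nonlinear ill-posed problems in the $L^p$-Sobolev scale, with the discrepancy principle and with pointwise bounds on the unknown. The existing rate theorems require the solution to be an interior point of the admissible set, or its smooth approximations to be admissible. We determine when this hypothesis can be deleted. Under a non-negativity constraint, the order-optimal rate holds for all solutions if and only if the degree of ill-posedness is less than $3-1/p$, whatever the dimension, the solution smoothness, and the order of the penalty. At and above the threshold we find the sharp worst-case rate, and we show that convergence itself may fail. We also find the thresholds for box constraints. An inverse radiative problem serves as an application.
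\end{abstract}

\section{Introduction}

Tikhonov regularization is the standard way of stabilizing an ill-posed equation
\begin{equation}\label{opeq}
F(x)=y
\end{equation}
with a possibly nonlinear operator $F:D(F)\subseteq X\to Y$ between Banach spaces and a closed convex domain $D(F)$. The solution $\xdag$ is to be recovered from data $y^\delta\in Y$ with
\begin{equation}\label{noise}
\|y^\delta-y\|_Y\le\delta .
\end{equation}
For this purpose one fixes a Banach space $V\hookrightarrow X$ and exponents $\nu,m\ge1$, and solves
\begin{equation}\label{Tik}
\left\{\begin{aligned}
&\text{Minimize}\quad T^\delta_\kappa(x):=\|F(x)-y^\delta\|_Y^\nu+\kappa\|x\|_V^m,\\
&\text{subject to}\quad x\in\D:=D(F)\cap V.
\end{aligned}\right.
\end{equation}
The penalty is called \emph{oversmoothing} if $\xdag\notin V$.

We select $\kappa>0$ by the discrepancy principle in the form used in \cite{HP,HKP}. Fix $C_{DP}>1$ and $\Lambda>1$. A minimizer $x^\delta$ of $T_\kappa^\delta$ is a \emph{discrepancy solution} if there are $\kappa'\in[\kappa,\Lambda\kappa]$ and a minimizer $\tilde x$ of $T^\delta_{\kappa'}$ such that
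\begin{equation}\label{dp}
\|F(x^\delta)-y^\delta\|_Y\le C_{DP}\delta\le\|F(\tilde x)-y^\delta\|_Y .
\end{equation}
This covers the sequential discrepancy principle and, with $\tilde x=x^\delta$, the equality form.

Natterer \cite{Nat} showed that oversmoothing does no harm for linear problems in Hilbert scales, and Hofmann and Math\'e \cite{HM} extended this to nonlinear operators obeying a two-sided estimate. Chen, Hofmann and Yousept \cite[Theorems 1 and 2]{CHY} carried the result over to Banach scales. If $F$ smooths by $a$ degrees and $\xdag$ has $\theta$ degrees of smoothness, they obtain the order-optimal rate
\begin{equation}\label{opt}
\|x^\delta-\xdag\|_X=O\big(\delta^{\frac{\theta}{a+\theta}}\big)
\end{equation}
for the equality form of \eqref{dp}. Miller and Hohage \cite{MH} then weakened the assumptions on the scale, on the smoothness, and on the parameter choice by means of the $K$-functional. Hofmann, Klinkhammer and Plato \cite{HKP}, building on \cite{HP,PH}, treated the rule \eqref{dp} and low-order smoothness in Banach scales.

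All these theorems contain a hypothesis on the domain. Either $\xdag$ is an interior point of $D(F)$, or suitable smooth approximations of $\xdag$ are assumed to lie in $D(F)$ (see \cite[Assumption 3]{CHY} and the remark on interior points in \cite[Section 2]{MH}). The most common domains in coefficient identification, however, are
$$
K_\infty:=\{x\in L^p\mid x\ge0\}\qquad\text{and}\qquad K_1:=\{x\in L^p\mid 0\le x\le1\},
$$
and they have no interior points in $L^p$ for $p<\infty$. In \cite[Section 5.4]{CHY}, admissible approximations are produced by the heat semigroup. If smoothness is counted in derivatives, this device works for $a+\theta\le2$. There it stops, because positive convolution operators saturate at order two.

The present paper settles what happens on $K_\infty$ without any such hypothesis, in the scale of Bessel potential spaces on the torus. The rate \eqref{opt} holds for every $\theta$ and every oversmoothing penalty in this scale if $a<3-1/p$. A logarithm is lost at $a=3-1/p$ and a power beyond it (Theorem \ref{upper}), and both losses are sharp (Theorem \ref{lower}). For large $a$, a \emph{correct} non-negativity constraint can destroy convergence, even for a linear problem in Hilbert spaces. In particular, the hypothesis on the domain cannot be deleted from the abstract theorems of \cite{CHY}. On $K_1$ a second threshold $2-1/p$ appears for solutions of low regularity (Theorem \ref{class}).

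The positive results rest on a nonlinear construction of admissible approximations (Proposition \ref{approx}). High-order positive approximation in $L^p$ is known for univariate Sobolev functions \cite{HKY}; we need it in several variables and, above all, in negative norms. Two ideas are borrowed from elsewhere. Counting local minima by dyadic polynomial approximation and algebraic bounds goes back to Yomdin and is developed in \cite{BPPPSS}. Controlling a $q$-variation by $1/q$ derivatives in $L^q$ is due to Peetre \cite{Peetre} and is a known tool for superposition operators \cite{BLS}.

After the preliminaries below, Section \ref{sec:main} states the three theorems. They are proved in Sections \ref{sec:1}--\ref{sec:3}, and Section \ref{sec:app} contains applications. The questions that we leave open are listed in Remark \ref{open}.

\subsection{Preliminaries}

Throughout, $d\ge1$, $1<p<\infty$, $q=p/(p-1)$, $a>0$, $0<\theta<s$, and $n>s$ is a fixed integer. Functions are real-valued and defined on $\T^d=\R^d/\mathbb Z^d$, with variable $\xi$. The Bessel potential space $H^\sigma_p$ has the norm $\|(I-\Delta)^{\sigma/2}x\|_p$, and we set
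$$
X:=L^p,\qquad U:=H_p^{-a},\qquad V:=H^s_p .
$$
We write $\lesssim$ and $\sim$ for estimates up to constants that depend only on the fixed parameters. For the following facts see \cite[Chapter 3]{ST} and \cite{Triebel}. The spaces $H_p^\sigma$ form a complex interpolation scale, they are the Sobolev spaces for $\sigma\in\mathbb N_0$, and $(H^\sigma_p)^*=H^{-\sigma}_q$. In particular,
\begin{equation}\label{interp}
\|x\|_X\lesssim\|x\|_U^{\frac s{a+s}}\|x\|_V^{\frac a{a+s}}\qquad\forall x\in V.
\end{equation}
Let $\varphi\in C_0^\infty(\R^d)$ be even, equal to $1$ on the unit ball, and supported in the ball of radius $2$. Let $S_j$ be the Fourier multiplier $\varphi(2^{-j}\cdot)$, and put $\Delta_0:=S_0$ and $\Delta_j:=S_j-S_{j-1}$. Then
$$
\|x\|_{B^\theta_{p,\infty}}:=\sup_{j\ge0}2^{j\theta}\|\Delta_jx\|_p\lesssim\|x\|_{H^\theta_p}\lesssim\sum_{j\ge0}2^{j\theta}\|\Delta_jx\|_p ,
$$
and $2^{j\theta}\|\Delta_jx\|_p\to0$ for $x\in H^\theta_p$.

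We denote by $\Q_j$ the family of closed dyadic cubes of side $2^{-j}$, by $\xi_Q$ the center of $Q$, and by $\lambda Q$ its concentric dilate. We write $|\nabla^lv|:=\max_{|\alpha|=l}|\partial^\alpha v|$, $v_-:=\max\{-v,0\}$, and $\osc:=\sup-\inf$. For $A\subset\{1,\dots,d\}$ and an interval $I$, the set $I^A$ consists of the vectors whose coordinates lie in $I$ for indices in $A$ and vanish otherwise.

\begin{Lemma}\label{std}
Let $v$ be a trigonometric polynomial of degree at most $2^{j+1}$, and let $l\in\mathbb N_0$ and $\lambda\ge1$ be fixed.
\begin{enumerate}
\item[\rm(i)] $\big\|\sup_{h\in[-r,r]^A}|\nabla^lv(\cdot+h)|\big\|_p\lesssim2^{jl}(1+2^jr)^{|A|/p}\|v\|_p$ for all $r>0$.
\item[\rm(ii)] $\sum_{Q\in\Q_i}|Q|\sup_{\lambda Q}|\nabla^lv|^p\lesssim2^{jlp}\|v\|_p^p$ for all $i\ge j$.
\item[\rm(iii)] For $\phi\in H^a_q$ there is $G\ge0$ with $\|G\|_q\lesssim\|\phi\|_{H^a_q}$ such that, for all $j$,
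$$|\nabla^l\Delta_j\phi(\xi)|\lesssim2^{j(l-a)}G(\xi')\quad\text{whenever }|\xi-\xi'|\le2^{-j}.$$
\item[\rm(iv)] Let $t=2^{-J}$ and $h=\sum_{Q\in\Q_J}h_Q$, where $h_Q$ is smooth, is supported in $2Q$, and satisfies $t^i|\nabla^ih_Q|\le e_Q$ for $0\le i\le n$. Then $\|h\|_X+t^s\|h\|_V\lesssim(\sum_Q|Q|e_Q^p)^{1/p}$.
\end{enumerate}
\end{Lemma}

These estimates are standard. Item (i) follows from Bernstein's inequality and the Sobolev embedding on $|A|$-dimensional cubes of side $2^{-j}$, and it implies (ii). In (iii), $G$ is the Hardy--Littlewood maximal function of $(I-\Delta)^{a/2}\phi$. Item (iv) follows by interpolation between $L^p$ and $W^{n,p}$.

Finally, for $b>0$ and $0<t\le1/2$ we define
\begin{equation}\label{omega}
\omega_b(t):=\left\{\begin{array}{ll}t^a&\text{if }a<b\\ t^b|\log t|^{1/p}&\text{if }a=b\\ t^b&\text{if }a>b\end{array}\right\}\ \sim\ t^b\Big(\sum_{1\le2^j\le1/t}2^{j(b-a)p}\Big)^{1/p}.
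\end{equation}
Note that $t^a+t^b\lesssim\omega_b(t)$ and $\omega_b(t/2)\sim\omega_b(t)$.

\section{Main results}\label{sec:main}

Our only requirement on the forward operator is the two-sided estimate of \cite{HM,CHY}, together with the usual condition for the existence of minimizers.

\begin{Assumption}\label{ass}
The domain $D(F)$ is $K_\infty$ or $K_1$, the operator $F$ is weakly sequentially continuous, and there are $0<c_U\le C_U$ such that
\begin{equation}\label{two}
c_U\|x-\xdag\|_U\le\|F(x)-F(\xdag)\|_Y\le C_U\|x-\xdag\|_U\qquad\forall x\in D(F).
\end{equation}
\end{Assumption}

The simplest example is the embedding $F_0:D(F)\to Y:=U$, or equivalently the linear operator $(I-\Delta)^{-a/2}$ with data in $L^p$. We denote by $\err(\delta;\xdag,F)$ the supremum of $\|x^\delta-\xdag\|_X$ over all data with \eqref{noise} and all discrepancy solutions. The next lemma, whose argument is that of \cite{HP,MH,HKP}, reduces upper bounds to an approximation problem.

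\begin{Lemma}\label{reduce}
Let Assumption \ref{ass} hold and put $c_0:=(C_{DP}-1)/(2C_U)$. If $g\in\D$ and $\|g-\xdag\|_U\le c_0\delta$, then
$$
\err(\delta;\xdag,F)\lesssim\|g-\xdag\|_X+\delta^{\frac s{a+s}}\|g\|_V^{\frac a{a+s}}.
$$
Discrepancy solutions exist whenever $(C_{DP}+1)\delta<c_U\|\xdag\|_U$.
\end{Lemma}

\begin{proof}
We have $\|F(g)-y^\delta\|_Y\le C'\delta$ with $C':=(C_{DP}+1)/2<C_{DP}$. Comparing $\tilde x$ and $x^\delta$ with $g$ gives
$$
(C_{DP}\delta)^\nu\le(C'\delta)^\nu+\Lambda\kappa\|g\|_V^m,\qquad \kappa\|x^\delta\|_V^m\le(C'\delta)^\nu+\kappa\|g\|_V^m .
$$
The first inequality yields $\delta^\nu\lesssim\kappa\|g\|_V^m$, and then the second yields $\|x^\delta\|_V\lesssim\|g\|_V$. Moreover, $\|x^\delta-g\|_U\lesssim\delta$ by \eqref{dp} and \eqref{two}. Now apply \eqref{interp} to $x^\delta-g$.

An element $g$ as in the statement always exists, by mollification. Comparison with it shows that the residual of a minimizer is below $C_{DP}\delta$ for small $\kappa$. Comparison with $0$ shows that the minimizers tend to $0$ in $V$ as $\kappa\to\infty$, so by \eqref{two} their residuals eventually exceed $C_{DP}\delta$. Hence two consecutive powers of $\Lambda$ satisfy \eqref{dp}.
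\end{proof}

Let $M_{\theta,E}:=\{x\in D(F)\mid\|x\|_{B^\theta_{p,\infty}}\le E\}$. We define the threshold
\begin{equation}\label{defb}
b:=\begin{cases}3-1/p&\text{if }D(F)=K_\infty,\text{ or if }D(F)=K_1\text{ and }\theta>d/p,\\ 2-1/p&\text{if }D(F)=K_1\text{ and }\theta\le d/p,\end{cases}
\end{equation}
and the rate function
$$
\Psi_b(\delta):=\begin{cases}
\delta^{\frac\theta{a+\theta}}&\text{if }a<b,\\[2pt]
\delta^{\frac\theta{a+\theta}}\,|\log\delta|^{\frac{a(s-\theta)}{p(a+s)(a+\theta)}}&\text{if }a=b,\\[2pt]
\delta^{\frac{\theta(a+s)-s(a-b)}{(a+s)(b+\theta)}}&\text{if }a>b.
\end{cases}
$$

\begin{Theorem}\label{upper}
Let Assumption \ref{ass} hold, let $\xdag\in M_{\theta,E}$, and let $b$ be given by \eqref{defb}. There are $C,\delta_0>0$, depending on $\xdag$ and $F$ only through $E$, $c_U$ and $C_U$, such that
$$
\err(\delta;\xdag,F)\le C\,\Psi_b(\delta)\qquad\forall\delta\in(0,\delta_0].
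$$
If $D(F)=K_1$, $\theta=d/p$ and in addition $\xdag\in H^\theta_p$, then the estimate also holds with $b=3-1/p$ and with $\delta_0$ depending on $\xdag$.
\end{Theorem}

Nothing is assumed about the set on which $\xdag$ touches the bounds. The second theorem shows that all three branches of $\Psi_b$ are attained.

\begin{Theorem}\label{lower}
Let $D(F)=K_\infty$, or let $D(F)=K_1$ with $\theta>d/p$ or $\theta=1/p$. Let $b$ be given by \eqref{defb}. There are $E,c>0$ such that, for all sufficiently small $\delta>0$,
$$
\sup_{\xdag\in M_{\theta,E}}\err(\delta;\xdag,F_0)\ge c\min\{1,\Psi_b(\delta)\}.
$$
\end{Theorem}

The theorems of \cite{CHY} concern a fixed solution, whereas the worst solution in Theorem \ref{lower} may depend on $\delta$. We therefore call the penalty $H^s_p$ \emph{harmless} if $\err(\delta;\xdag,F)=O(\delta^{\theta/(a+\theta)})$ for every $\xdag\in D(F)\cap H^\theta_p$ and every $F$ on the given domain that satisfies Assumption \ref{ass}.

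\begin{Theorem}\label{class}\
\begin{enumerate}
\item[\rm(i)] Let $D(F)=K_\infty$, or let $D(F)=K_1$ and $\theta\ge d/p$. The penalty is harmless if and only if $a<3-1/p$. If $\theta(a+s)<s(a-3+1/p)$, there is $\xdag\in D(F)\cap H^\theta_p$ with
$$\limsup_{\delta\to0}\err(\delta;\xdag,F_0)>0.$$
\item[\rm(ii)] Let $D(F)=K_1$ and $1/p\le\theta<d/p$. For $\theta>1/p$, the penalty is harmless if and only if $a<2-1/p$. For $\theta=1/p$, it is harmless if and only if $a\le2-1/p$.
\item[\rm(iii)] Let $D(F)=K_1$ and $\theta<1/p$. The penalties of all orders $s>\theta$ are harmless if and only if $a\le2-\theta$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
All counterexamples use $F_0$. They satisfy the hypotheses of \cite[Theorem 1]{CHY}, with the sectorial operator $(I-\Delta)^{s/2}$ and the indices $a/s$ and $\theta/s$, except for the condition on the domain. The lower bounds hold for every minimizer with residual at most $C_{DP}\delta$, so they cover the equality form of \eqref{dp}. The loss is caused by the method and not by the problem: if one minimizes without the constraint and truncates afterwards, then \eqref{opt} holds for $F_0$ by \cite{CHY}.
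\end{Remark}

\begin{Remark}\label{open}
For $K_\infty$ the theorems cover all values of the parameters. For $K_1$ two questions remain. We do not determine the exact rate past the threshold when $\theta\le d/p$ and $\theta\ne1/p$, nor the threshold for an individual order $s$ when $\theta<1/p$. We also make no claim about parameter rules that permit residuals much larger than $\delta$.
\end{Remark}

\section{Proof of Theorem \ref{upper}}\label{sec:1}

In this section $t=2^{-J}$ is small, and sums over $Q$ run over $\Q_J$. We write $b=k+1/q$ with $k\in\{1,2\}$.

\begin{Proposition}\label{approx}
Let $\xdag$ and $b$ be as in either assertion of Theorem \ref{upper}. For all sufficiently small $t$ there is $x_t\in\D$ with
\begin{equation}\label{aux}
\|x_t-\xdag\|_X\lesssim t^\theta,\qquad\|x_t\|_V\lesssim t^{\theta-s},\qquad\|x_t-\xdag\|_U\lesssim t^\theta\omega_b(t).
\end{equation}
The constants are uniform over $M_{\theta,E}$. If $b$ is given by \eqref{defb}, so is the range of $t$.
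\end{Proposition}

The theorem follows from this proposition. Indeed, take the largest dyadic $t$ for which the last bound in \eqref{aux} is at most $c_0\delta$. For small $\delta$ we then have $\delta\sim t^\theta\omega_b(t)$, and \eqref{omega} shows that
\begin{equation}\label{Psi}
\delta\sim t^\theta\omega_b(t)\quad\Longrightarrow\quad t^\theta\lesssim\delta^{\frac s{a+s}}\,t^{\frac{(\theta-s)a}{a+s}}\sim\Psi_b(\delta).
\end{equation}
It remains to apply Lemma \ref{reduce} with $g=x_t$.

The proof of the proposition needs two lemmas. The first says that high-order smoothing violates non-negativity only slightly, even in the maximum norm on each cube. The point is that no condition $\theta>d/p$ is required.

\begin{Lemma}\label{neg}
Let $f\ge0$, $\|f\|_{B^\theta_{p,\infty}}\le E$, and $v:=S_Jf$. Then $\sum_Q|Q|\max_{2Q}v_-^p\lesssim t^{\theta p}$.
\end{Lemma}

\begin{proof}
For $A\subset\{1,\dots,d\}$ put $\sigma_A:=[0,t]^A$ and $N_A(\xi):=\max_{\xi+\sigma_A}v_-$. We prove $\|N_A\|_p\lesssim t^\theta$ by induction on $d':=|A|$.

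Let $d'<\theta p$, which includes $d'=0$. Since $f\ge0$, we have $v_-\le\sum_{j>J}|\Delta_jf|$ almost everywhere. By Fubini's theorem and the continuity of $v$, this gives $N_A(\xi)\le\sum_{j>J}\max_{\xi+\sigma_A}|\Delta_jf|$ for almost all $\xi$. Lemma \ref{std}(i) yields
$$
\|N_A\|_p\lesssim\sum_{j>J}(2^jt)^{d'/p}2^{-j\theta}\lesssim t^\theta .
$$

Let $d'\ge\theta p$, and put $W_A(\xi):=\min_{\xi+\partial\sigma_A}v-\min_{\xi+\sigma_A}v$, where $\partial\sigma_A$ is the relative boundary. Then
\begin{equation}\label{faces}
N_A(\xi)\le W_A(\xi)+\sum_{i\in A}\big(N_{A\setminus\{i\}}(\xi)+N_{A\setminus\{i\}}(\xi+te_i)\big).
\end{equation}
Apply Lemma \ref{wells} of the appendix to the restriction of $v(\xi+\cdot)$ to the coordinate torus determined by $A$. The sum on its left-hand side consists of $t^{-d'}$ translates of $W_A^p$. Taking the $L^p$-norm in $\xi$, we obtain
$$
t^{-d'/p}\|W_A\|_p\lesssim t\sum_{j\le J}2^{j(1+d'/p-\theta)}\lesssim t^{\theta-d'/p}.
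$$
Together with \eqref{faces} this completes the induction.

Finally let $A=\{1,\dots,d\}$. If $\max_{2Q}v_-$ is attained at $\xi'$, then $N_A\ge\max_{2Q}v_-$ on the cube $\xi'-\sigma_A\subset4Q$. Integration and summation over $Q$ give the claim.
\end{proof}

The second lemma is the source of the thresholds. Let $\|\phi\|_{H^a_q}\le1$ and $u:=S_J\phi$. Put
$$
Q^*:=(80d+3)Q,\qquad C_d:=d(80d+3),\qquad\beta_Q:=t^k\sup_{Q^*}|\nabla^ku|,
$$
and call $Q$ \emph{degenerate} if $t^{k-1}|\nabla^{k-1}u(\xi_Q)|\le C_d\beta_Q$.

\begin{Lemma}\label{deg}
$\sum_{Q\ \mathrm{degenerate}}|Q|\beta_Q^q\lesssim\omega_b(t)^q$.
\end{Lemma}

\begin{proof}
Let $\Sigma:=(\sum_{j=0}^J2^{j(b-a)p})^{1/p}$, so that $\omega_b(t)\sim t^b\Sigma$, and let $G$ be as in Lemma \ref{std}(iii). Fix $|\alpha|=k-1$ and a direction $e_i$. Write $v:=\partial^\alpha u$ and $v_j:=\partial^\alpha\Delta_j\phi$, and let a prime denote $\partial_i$. We claim that on each circle $\ell\subset\T^d$ of direction $e_i$,
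\begin{equation}\label{rolle}
\sum_{z\in\ell,\ v(z)=0}|v'(z)|^q\lesssim\Sigma^q\int_\ell G^q .
\end{equation}
We may assume that the trigonometric polynomial $v|_\ell$ has finitely many zeros. By Rolle's theorem, each zero $z$ is the left endpoint of an arc $I=[z,z+r]$ with $r>0$ and $v'(z+r)=0$, and these arcs can be chosen disjoint. Hence $|v'(z)|\le\sum_{j\le J}|v_j'(z)-v_j'(z+r)|$.

For $2^{-j}\le r$, the arcs $I_j:=(z+2^{-j-1},z+2^{-j})$ are disjoint subsets of $I$, and Lemma \ref{std}(iii) gives $|v_j'(z)|\lesssim2^{j(b-a)}\|G\|_{L^q(I_j)}$. By H\"older's inequality, these terms add up to at most $C\Sigma\|G\|_{L^q(I)}$. The same argument applies at the endpoint $z+r$. For $2^{-j}>r$ we have
$$
|v_j'(z)-v_j'(z+r)|\lesssim r\,2^{j(k+1-a)}\inf_IG\le(2^jr)^{1/p}\,2^{j(b-a)}\|G\|_{L^q(I)}.
$$
Since $2^{j(b-a)}\le\Sigma$, the sum of these terms obeys the same bound. Thus $|v'(z)|\lesssim\Sigma\|G\|_{L^q(I)}$, and \eqref{rolle} follows.

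Now put $\gamma_Q:=t^{k+1}\sup_{9C_dQ}|\nabla^{k+1}u|$. By Lemma \ref{std}(ii), used with the exponent $q$,
$$
\Big(\sum_Q|Q|\gamma_Q^q\Big)^{1/q}\lesssim t^{k+1}\sum_{j\le J}2^{j/p}2^{j(b-a)}\lesssim t^b\Sigma .
$$
So it suffices to consider degenerate cubes with $\beta_Q>18dC_d\gamma_Q$. For such a cube, choose $\alpha$ and $i$ such that $t^k|v'|$ attains the value $\beta_Q$ on $Q^*$. Then $t^k|v'|\ge\beta_Q/2$ on $9C_dQ$, while $t^{k-1}|v|\le2C_d\beta_Q$ on $Q$ by degeneracy. Consequently, for every $\xi\in Q$, the segment $\xi+[-4C_dt,4C_dt]e_i$ contains a zero $z$ of $v$ with $\beta_Q\le2t^k|v'(z)|$. Integrate over $\xi$, and sum over the cubes with the same pair $(\alpha,i)$. On each circle, a given zero is used by a set of $\xi$ of length at most $8C_dt$. By \eqref{rolle}, the sum of $|Q|\beta_Q^q$ over these cubes is therefore at most $Ct^{kq+1}\Sigma^q\|G\|_q^q\lesssim(t^b\Sigma)^q$.
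\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Write $f:=\xdag$, and let $I$ be $[0,\infty)$ or $[0,1]$, according to $D(F)$. For a large constant $C$, consider the convex set
$$
\mathcal C:=\{g\in\D\mid\|g-f\|_X+t^s\|g\|_V\le Ct^\theta\}.
$$
By the Hahn--Banach theorem, $\dist_U(f,\mathcal C)=\sup_\phi\inf_{g\in\mathcal C}\int(f-g)\phi$, with $\phi$ in the unit ball of $H^a_q$. Fix such a $\phi$ and put $u:=S_J\phi$. Since $\|\phi-u\|_q\lesssim t^a\lesssim\omega_b(t)$, it suffices to find $g\in\mathcal C$, \emph{which may depend on $u$}, with
\begin{equation}\label{goal}
\int(f-g)u\le C't^\theta\omega_b(t)
\end{equation}
for a constant $C'$ independent of $t$ and $\phi$.

\smallskip\noindent{\bf Step 1}. We construct an admissible approximation in $X$. Take $0\le\eta\in C_0^\infty((-1,1)^d)$ whose integer translates add up to $1$, and put $\eta_Q:=\eta((\cdot-\xi_Q)/t)$. Then $\sum_Q\eta_Q=1$ and $\int\eta_Q=|Q|$. With $v:=S_Jf$ and $N_Q:=\max_{2Q}\dist(v,I)$, define
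$$
g_0:=\sum_Q\eta_Q\,(v+N_Q)\quad\text{for }K_\infty,\qquad g_0:=\sum_Q\eta_Q\,\frac{v+N_Q}{1+2N_Q}\quad\text{for }K_1 .
$$
Then $g_0$ is smooth and takes its values in $I$. Lemma \ref{neg}, applied to $f$ and for $K_1$ also to $1-f$, gives $\sum_Q|Q|N_Q^p\lesssim t^{\theta p}$. The function $g_0-v$ has the form in Lemma \ref{std}(iv) with $e_Q\lesssim N_Q$. For $K_1$ this uses $t^l|\nabla^lv|\lesssim\|f\|_\infty\le1$. Hence
\begin{equation}\label{g0}
\|g_0-f\|_X+t^s\|g_0\|_V\lesssim t^\theta .
\end{equation}
We set
$$
\eps_Q:=\frac1{|Q|}\int_{2Q}|f-g_0|+t^n\sup_{2Q}|\nabla^ng_0|,\qquad\bar\eps_Q:=4\sum_{Q'\subset Q^*}\eps_{Q'} .
$$
By \eqref{g0}, the bound for $N_Q$, and Lemma \ref{std}(ii) with $n>\theta$,
\begin{equation}\label{eps}
\sum_Q|Q|\,\bar\eps_Q^{\,p}\lesssim t^{\theta p}.
\end{equation}

If $D(F)=K_1$ and $k=2$, we also need that, for small $t$,
\begin{equation}\label{small}
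\bar\eps_Q\le1/4\quad\text{and}\quad\osc_{Q^*}g_0\le1/4\qquad\text{for all }Q.
\end{equation}
In this case $\alpha_j:=2^{jd/p}\|\Delta_jf\|_p\to0$, uniformly over $M_{\theta,E}$ if $\theta>d/p$. By the inequalities of Bernstein and Nikolskii,
$$
\vartheta:=t\|\nabla v\|_\infty+t^{-d/p}\|f-v\|_p\lesssim\sum_{j\le J}2^{j-J}\alpha_j+\sum_{j>J}2^{(J-j)d/p}\alpha_j\to0\qquad(J\to\infty).
$$
Moreover, $N_Q\le\osc_{2Q}v+|2Q|^{-1}\int_{2Q}|f-v|\lesssim\vartheta$ and $t^n\|\nabla^nv\|_\infty\lesssim\vartheta$. Therefore $\eps_Q+t\|\nabla g_0\|_\infty\lesssim\vartheta$, which proves \eqref{small}.

\smallskip\noindent{\bf Step 2}. We move $g_0$ in the direction of the sign of $u$. Let $u_Q:=\max_{2Q}|u|$. Call $Q$ \emph{positive} if $u\ge u_Q/2>0$ on $2Q$, \emph{negative} if $-u\ge u_Q/2>0$ on $2Q$, and \emph{unsigned} otherwise. Define
$$
h_Q:=\begin{cases}
0&\text{if $Q$ is unsigned},\\
-\lambda_Q\eta_Qg_0&\text{if $Q$ is negative},\\
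\lambda_Q\eta_Q(1-g_0)&\text{if $Q$ is positive and }D(F)=K_1,\\
\bar\eps_Q\eta_Q&\text{if $Q$ is positive and }D(F)=K_\infty .
\end{cases}
$$
Here $\lambda_Q$ is the largest number in $[0,1]$ for which $\int|h_Q|\le|Q|\bar\eps_Q$. Each function $\eta_Qg_0+h_Q$ is the product of $\eta_Q$ and a function with values in $I$. Hence $g:=g_0+\sum_Qh_Q\in\D$.

Taylor's formula and the equivalence of norms on the polynomials of degree less than $n$ give, since $g_0\ge0$,
$$
t^l\sup_{2Q}|\nabla^lg_0|\lesssim\frac1{|Q|}\int\eta_Qg_0+t^n\sup_{2Q}|\nabla^ng_0|\qquad(0\le l\le n).
$$
For $K_1$, the same holds with $1-g_0$ in place of $g_0$. After multiplication by $\lambda_Q$, this shows that $t^l|\nabla^lh_Q|\lesssim\bar\eps_Q$ in all cases. By Lemma \ref{std}(iv), \eqref{g0} and \eqref{eps}, we have $g\in\mathcal C$ for a constant $C$ independent of $u$.

\smallskip\noindent{\bf Step 3}. We estimate the contribution of each cube. We have
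$$
\int(f-g)u=\sum_Qr_Q,\qquad r_Q:=\int\big(\eta_Q(f-g_0)-h_Q\big)u .
$$
Call a positive or negative cube \emph{free} if $\int|h_Q|=|Q|\bar\eps_Q$. Since $h_Q$ has the sign of $u$, a free cube satisfies
\begin{equation}\label{gain}
r_Q\le|Q|u_Q\big(\eps_Q-\tfrac12\bar\eps_Q\big)\le-|Q|\,u_Q\sum_{Q'\subset Q^*}\eps_{Q'} .
\end{equation}
If a positive or negative cube is not free, then $\lambda_Q=1$. In that case $r_Q$ equals $\int\eta_Q(f-1)u$ or $\int\eta_Qfu$, respectively, and so $r_Q\le0$ because $f\in D(F)$. An unsigned cube satisfies
\begin{equation}\label{loss}
r_Q\le|Q|u_Q\eps_Q\qquad\text{and}\qquad u_Q\le2\osc_{2Q}u\le4d\,t\sup_{2Q}|\nabla u| .
\end{equation}
If it is also degenerate, then $u_Q\lesssim\beta_Q$. By H\"older's inequality, \eqref{eps} and Lemma \ref{deg}, the unsigned degenerate cubes contribute at most $C't^\theta\omega_b(t)$. For $k=1$, every unsigned cube is degenerate by \eqref{loss}, and \eqref{goal} is proved.

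\smallskip\noindent{\bf Step 4}. Let $k=2$, and let $Q$ be unsigned and not degenerate. We show that its contribution is absorbed by a free cube nearby. Put $\mu:=t|\nabla u(\xi_Q)|>C_d\beta_Q$. On $Q^*$ we have $t|\nabla u-\nabla u(\xi_Q)|\le\mu/2$. Thus $t|\nabla u|\le2\mu$ on $Q^*$, and $t\,\partial_eu\ge\mu/2$ on $Q^*$ for some $e\in\{\pm e_1,\dots,\pm e_d\}$. By \eqref{loss}, $u_Q\le8d\mu$. The cubes $Q_\pm:=Q\pm40d\,te$ satisfy $2Q_\pm\subset Q^*$, and
$$
\pm u\ge20d\mu-8d\mu=12d\mu\quad\text{on }2Q_\pm,\qquad\osc_{2Q_\pm}u\le4d\mu .
$$
So $Q_+$ is positive, $Q_-$ is negative, $u_{Q_\pm}\ge u_Q$, and $Q\subset Q_\pm^*$.

One of these two cubes is free. For $K_\infty$ this is always true of $Q_+$. For $K_1$, \eqref{small} shows that either $g_0\ge1/4$ on $Q^*$, in which case $Q_-$ is free, or $g_0\le3/4$ on $Q^*$, in which case $Q_+$ is free. In the estimate \eqref{gain} for the free cube, the summand indexed by $Q$ cancels the bound $|Q|u_Q\eps_Q$ from \eqref{loss}. Different cubes $Q$ use different summands, and \eqref{goal} follows.
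\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec:2}

For $\xdag\in D(F)$ we define
$$
\rho(\delta):=\inf\{\|g\|_V\mid g\in\D,\ \|g-\xdag\|_U\le\delta\}\qquad(\delta>0).
$$
This function is finite and non-increasing, and it vanishes for $\delta\ge\|\xdag\|_U$. We first show that thin bumps and steep jumps make $\rho$ large. We then show that a large value of $\rho$ forces the method to fit noise in a region where the constraint is inactive.

Fix an even $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

\begin{Lemma}\label{obstr}
There are $c_1>0$ and $R_0\ge4$ with the following property. Let $0<4R_0w\le L\le1/8$. Suppose that, after a translation of coordinates, $\xdag\in D(F)$ satisfies one of the following conditions on $B:=[-L,L]^d$:
\begin{enumerate}
\item[\rm(a)] $\xdag=0$ for $|\xi_1|>w$, and $\xdag\ge h>0$ for $|\xi_1|\le w/2$. In this case put $k:=2$.
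\item[\rm(b)] $D(F)=K_1$, $\xdag=0$ for $\xi_1<-w$, and $\xdag=1$ for $\xi_1>w$. In this case put $k:=1$ and $h:=1$.
\end{enumerate}
Then, with $b=k+1/q$ and $H:=h(wL^{d-1})^{1/p}$,
\begin{equation}\label{rho}
\rho\big(c_1HL^a\omega_b(w/L)\big)\ge c_1Hw^{-s}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $P_1(y):=y$ and $P_2(y):=2-y^2$. There is $\zeta_k\in C_0^\infty(\R)$ with vanishing moments of all orders less than $n$ and
$$
\zeta_k=P_k\ \text{ on }[-2,2],\qquad P_k\,(P_k-\zeta_k)\ge0\ \text{ on }\R,\qquad\int_1^\infty\zeta_1\ge\tfrac32 .
$$
To see this, let $\mu_l$ be the moments of $P_k\chi(\cdot/4)$, and choose $\psi_l\in C_0^\infty(1,2)$ with $\int y^i\psi_l=\delta_{il}$ for $0\le i,l<n$. Put
$$
\zeta_k:=P_k\chi(\cdot/4)-\sum_{l<n}\mu_lR^{-l-1}\psi_l(\cdot/R),
$$
with $R\ge4$ so large that the sum is bounded by $1$. For $k=1$ the sum has integral $\mu_0=0$. The three properties follow, and we set $R_0:=2R$.

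Let $\mathcal J:=\{j\mid2R_0w\le2^{-j}\le L\}$ and $\Sigma:=(\sum_{j\in\mathcal J}2^{j(b-a)p})^{1/p}$, so that $w^b\Sigma\sim L^a\omega_b(w/L)$. The weights $\pi_j:=2^{j(b-a)p}\Sigma^{-p}$ add up to $1$. With $\chi_L(\xi):=\prod_{i\ge2}\chi(\xi_i/L)$, define two functions supported in $B$ by
$$
\zeta(\xi):=\zeta_k(\xi_1/w)\chi_L(\xi),\qquad\phi(\xi):=P_k(\xi_1/w)\chi_L(\xi)\sum_{j\in\mathcal J}\pi_j\chi(2^j\xi_1).
$$
The last sum equals $1$ on the support of $\zeta$. Hence $\phi-\zeta$ vanishes for $|\xi_1|\le2w$, and elsewhere in $B$ it is zero or has the sign of $P_k(\xi_1/w)$. For $g\in\D$, the function $\xdag-g$ has the same sign property there. Thus $(\xdag-g)(\phi-\zeta)\ge0$, and
\begin{equation}\label{test}
hwL^{d-1}\lesssim\int\xdag\zeta\le\int(\xdag-g)\phi+\int g\zeta\le\|\xdag-g\|_U\|\phi\|_{H^a_q}+\|g\|_V\|\zeta\|_{H_q^{-s}} .
\end{equation}
The first inequality uses $\zeta_2\ge1$ on $[-1,1]$ in case (a), and $\int_1^\infty\zeta_1+\int_{-1}^0\zeta_1\ge1$ in case (b).

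Since $\zeta_k$ is the $n$-th derivative of a test function, $\|\zeta\|_{H_q^{-l}}\lesssim w^l(wL^{d-1})^{1/q}$ for $l=0$ and $l=n$. By interpolation this holds for $l=s$.

Next, $\phi=w^{-k}\sum_j\pi_j2^{-jk}\Phi_j$, where $\Phi_j$ is supported in $B\cap\{|\xi_1|\le2^{-j}\}$ and $|\nabla^l\Phi_j|\lesssim2^{jl}$. For arbitrary coefficients $\lambda_j$ and $l\in\mathbb N_0$, Young's inequality for sequences gives
$$
\Big\|\sum_j\lambda_j\Phi_j\Big\|_{H^l_q}^q\lesssim L^{d-1}\sum_i2^{-i}\Big(\sum_{j\le i}|\lambda_j|2^{jl}\Big)^q\lesssim L^{d-1}\sum_j|\lambda_j|^q2^{j(lq-1)} .
$$
By complex interpolation, the resulting bound holds with $a$ in place of $l$. Since $\sum_j\pi_j^q2^{j(a-b)q}=\Sigma^{-q}$, we get $\|\phi\|_{H^a_q}\lesssim L^{(d-1)/q}w^{-k}\Sigma^{-1}$. Dividing \eqref{test} by $(wL^{d-1})^{1/q}$, we arrive at
$$
H\lesssim\frac{\|\xdag-g\|_U}{w^b\Sigma}+w^s\|g\|_V\qquad\forall g\in\D,
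$$
which implies \eqref{rho}.
\end{proof}

From now on, $Z:=\{\xi\mid\frac38\le\xi_1\le\frac58\}$.

\begin{Lemma}\label{amp}
There is $c_2\in(0,1)$ such that, for each $\Gamma\ge1$, there are $c,\delta_0>0$ with the following property. If $\xdag\in D(F)$ equals $\frac12$ on $Z$, if $\delta\le\delta_0$, and if $R:=\rho((C_{DP}+1)\delta)$ satisfies
\begin{equation}\label{growth}
1+\rho(\Gamma\delta)\le c_2R,
\end{equation}
then $\err(\delta;\xdag,F_0)\ge c\min\{1,\delta^{\frac s{a+s}}R^{\frac a{a+s}}\}$.
\end{Lemma}

\begin{proof}
Choose smooth functions $\eta_0,\eta_1$ with values in $[0,1]$ and support in $Z$, such that $\eta_1\not\equiv0$ and $\eta_0=1$ on the support of $\eta_1$. By \eqref{growth}, there is $g'\in\D$ with $\|g'-\xdag\|_U\le\Gamma\delta$ and $1+\|g'\|_V\le2c_2R$. Put $g:=(1-\eta_0)g'+\eta_0/2\in\D$. Then $g-\xdag=(1-\eta_0)(g'-\xdag)$. For a constant $C_0\ge1$ depending on $\eta_0$, and with $c_2:=1/(4C_0)$, we obtain
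\begin{equation}\label{gg}
\|g-\xdag\|_U\le C_0\Gamma\delta,\qquad\|g\|_V\le R/2,\qquad g=\tfrac12\ \text{ on the support of }\eta_1 .
\end{equation}

For a small $\eps>0$, let $N:=\lfloor\eps\min\{\delta^{-1/a},(R/\delta)^{1/(a+s)}\}\rfloor$. Since $R\ge1$, the integer $N$ is as large as we wish once $\eps$ is fixed and $\delta_0$ is small. Let $z:=h\eta_1\cos(2\pi N\xi_1)$, with $h>0$ chosen such that $\|z\|_U=\delta$. We have $\|z\|_{H^\sigma_p}\sim hN^\sigma$ for each fixed $\sigma\in\R$. The upper bounds follow by differentiation, integration by parts and interpolation, and the lower bounds follow from them by duality. Hence
\begin{equation}\label{hz}
h\sim\delta N^a\sim\eps^a\min\{1,\delta^{\frac s{a+s}}R^{\frac a{a+s}}\},\qquad\|z\|_V\lesssim\eps^{a+s}R .
\end{equation}
We take the data $y^\delta:=\xdag+z$. Since $R>0$, a discrepancy solution $x^\delta$ exists by Lemma \ref{reduce}. Put $e:=x^\delta-\xdag$ and $r:=\|e-z\|_U\le C_{DP}\delta$. Then $\|e\|_U\le(C_{DP}+1)\delta$, and so $\|x^\delta\|_V\ge R$. In view of \eqref{hz}, it suffices to derive a contradiction from $\|e\|_X\le\eps h$.

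Let $\tau$ be the translation by $1/(2N)$ in $\xi_1$. It reverses the sign of the cosine, so $\|z+\tau z\|_U\lesssim\delta/N$. With $\sigma:=\min\{a,1\}$, interpolation gives
$$
\|e-\tau e\|_U\lesssim N^{-\sigma}\|e\|_{H_p^{\sigma-a}}\lesssim\|e\|_U^{1-\sigma/a}\big(N^{-a}\|e\|_X\big)^{\sigma/a}\lesssim\eps^{\sigma/a}\delta .
$$
Since $e+z=\tau(e-z)+(e-\tau e)+(z+\tau z)$, we get $\|e+z\|_U\le r+\beta\delta$ with $\beta:=C(\eps^{\sigma/a}+1/N)$. Suppose that $\beta\le1$. The two elements $e\pm z$ have distance $2\delta$ and norms at most $r+\beta\delta\le(C_{DP}+1)\delta$. In particular, $r\ge\delta/2$. The space $U$ is isometric to $L^p$ and hence uniformly convex. So $\|e\|_U\le(1-c_3)(r+\beta\delta)$, where $c_3\in(0,1)$ depends only on $p$ and $C_{DP}$. If $\beta\le c_3/4$, it follows that
\begin{equation}\label{slack}
\|e\|_U\le r-c_3\delta/4 .
\end{equation}

Put $\lambda:=c_3/(4C_0\Gamma)$. Fix $\eps$, and then $\delta_0$, so small that $\beta\le c_3/4$, $h\le\lambda/2$ and $\|z\|_V<\lambda R/2$. By \eqref{gg}, the element $\bar x:=(1-\lambda)x^\delta+\lambda g+z$ belongs to $\D$. By \eqref{gg} and \eqref{slack},
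$$
\|\bar x-y^\delta\|_U\le\|e\|_U+\lambda C_0\Gamma\delta\le r,\qquad\|\bar x\|_V<(1-\lambda)\|x^\delta\|_V+\lambda R\le\|x^\delta\|_V .
$$
This contradicts the minimality of $x^\delta$, whatever the value of $\kappa>0$.
\end{proof}

We now prove the theorem. Fix a smooth function $x_0$ with values in $[0,\frac12]$ that equals $\frac12$ on $Z$ and vanishes for $|\xi_1|\le\frac14$. If $b=3-1/p$, we take, for small $w$,
$$
\xdag:=x_0+w^{\theta-1/p}\chi(\xi_1/w).
$$
This function belongs to $D(F)$, because $\theta>1/p$ in the case of $K_1$. Its norm in $H^\theta_p$ is bounded independently of $w$. If $D(F)=K_1$ and $\theta=1/p$, we take the step function
\begin{equation}\label{step}
\xdag:=0\ \text{ for }-\tfrac14<\xi_1<0,\qquad\xdag:=1\ \text{ for }0<\xi_1<\tfrac14,\qquad\xdag:=\tfrac12\ \text{ elsewhere},
\end{equation}
which lies in $B^{1/p}_{p,\infty}$. In both cases, Lemma \ref{obstr} with $L=1/8$ gives
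$$
\rho\big(c'w^\theta\omega_b(w)\big)\ge c'w^{\theta-s}
$$
for some $c'>0$. Given a small $\delta$, choose $w$ such that $c'w^\theta\omega_b(w)=(C_{DP}+1)\delta$. Then $R\ge c'w^{\theta-s}$.

Let $\Gamma'\ge1$. Proposition \ref{approx} with a dyadic $t\in[\Gamma'w,2\Gamma'w]$ gives $\rho(\Gamma\delta)\le C(\Gamma'w)^{\theta-s}$, where $\Gamma$ depends on $\Gamma'$ but $C$ does not. Thus \eqref{growth} holds for a large fixed $\Gamma'$ and all small $\delta$. Lemma \ref{amp} and \eqref{Psi} with $t=w$ complete the proof.\qed

\section{Proof of Theorem \ref{class}}\label{sec:3}

\noindent{\bf Step 1}. We prove sufficiency. In (i), and in (ii) for $\theta>1/p$, it follows from Theorem \ref{upper}. In the remaining cases $a+\theta\le2$, and we argue as in \cite[Section 5.4]{CHY}. The element $x_t:=e^{t^2\Delta}\xdag$ lies in $\D$. The usual bounds for the heat semigroup give \eqref{aux} with $t^a$ in place of $\omega_b(t)$, and Lemma \ref{reduce} yields \eqref{opt}.

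\smallskip\noindent{\bf Step 2}. We derive a criterion for failure. Suppose that $\xdag=\frac12$ on $Z$ and that, for some $\mu>0$,
\begin{equation}\label{crit}
\sup_{r>0}r^\mu\rho(r)=\infty .
\end{equation}
The function $r^\mu\rho(r)$ is bounded on each interval $[1/i,\infty)$. Choose $r_i\ge1/i$ at which it reaches at least half of its supremum over that interval. Then $r_i^\mu\rho(r_i)\to\infty$, $r_i\to0$, and $\rho(\Gamma'r_i)\le2(\Gamma')^{-\mu}\rho(r_i)$ for all $\Gamma'\ge1$. Hence \eqref{growth} holds at $\delta_i:=r_i/(C_{DP}+1)$, for a fixed $\Gamma$ and all large $i$. Lemma \ref{amp} gives
$$
\err(\delta_i;\xdag,F_0)\ge c\min\Big\{1,\ A_i\,\delta_i^{\frac{s-a\mu}{a+s}}\Big\}\qquad\text{with }A_i\to\infty .
$$
For $\mu=\mu_0:=(s-\theta)/(a+\theta)$, the exponent is $\theta/(a+\theta)$, so \eqref{opt} fails. For $\mu=s/a$, the exponent is $0$, so convergence fails.

If Lemma \ref{obstr} applies to $\xdag$ with $w=\eps L$, then \eqref{rho} gives
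\begin{equation}\label{ratio}
\sup_{r>0}r^{\mu_0}\rho(r)\gtrsim\big(Hw^{-\theta}\big)^{1+\mu_0}\big(\eps^{-a}\omega_b(\eps)\big)^{\mu_0}.
\end{equation}
For $a\ge b$, the last factor tends to infinity as $\eps\to0$.

\smallskip\noindent{\bf Step 3}. We construct the counterexamples. Fix disjoint closed intervals $I_i\subset(0,\frac14)$, $i\ge1$, with midpoints $z_i$, and let $x_0$ be as in Section \ref{sec:2}. In (i) and (ii) we take $\xdag:=x_0+\sum_if_i$. Here $f_i\in D(F)$ and $\|f_i\|_{H^\theta_p}\lesssim2^{-i}$. Both the support of $f_i$ and the cube on which we apply Lemma \ref{obstr} will lie in $\{\xi_1\in I_i\}$. Consequently, $\xdag\in D(F)\cap H^\theta_p$, and the parameters for different $i$ can be chosen independently.

In (i), let $a\ge b=3-1/p$. Put $L:=|I_i|/2$ and
$$
f_i:=2^{-i}w^{\theta-1/p}\chi\big((\xi_1-z_i)/w\big).
$$
For $K_1$ this is admissible, since $\theta\ge1/p$. Case (a) of Lemma \ref{obstr} applies, and $Hw^{-\theta}$ does not depend on $w$. We choose $w=w_i$ so small that the right-hand side of \eqref{ratio} exceeds $i$. This proves \eqref{crit} for $\mu_0$. If $\theta(a+s)<s(a-b)$, then \eqref{rho} also gives
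$$
\sup_{r>0}r^{s/a}\rho(r)\ge c(i)\,w^{(\theta(a+s)-s(a-b))/a}
$$
with $c(i)>0$ independent of $w$. The exponent is negative, so we can achieve \eqref{crit} for $\mu=s/a$ in the same way.

In (ii), let $b=2-1/p$. Let $P$ be an axis-parallel cube of side $4L$ with its left face in $\{\xi_1=z_i\}$. Let $f_i$ be the convolution of $\mathbf 1_P$ with a standard non-negative mollifier of radius $w=\eps L$. The $L^p$-modulus of continuity of $\mathbf 1_P$ and the smoothness of the mollifier give
$$
\|\Delta_jf_i\|_p\lesssim\big(L^{d-1}\min\{L,2^{-j}\}\big)^{1/p}\min\{1,(2^jw)^{-n}\}.
$$
Multiplying by $2^{j\theta}$ and summing, we obtain $\|f_i\|_{H^\theta_p}\lesssim L^{d/p-\theta}\eps^{1/p-\theta}\ell(\eps)$. Here $\ell(\eps):=1$ if $\theta>1/p$, and $\ell(\eps):=|\log\eps|$ if $\theta=1/p$. We determine $L$ by
$$
L^{d/p-\theta}\eps^{1/p-\theta}\ell(\eps)=2^{-i}.
$$
Since $\theta<d/p$, we have $L\to0$ as $\eps\to0$, so the conditions on the supports hold for small $\eps$. Case (b) of Lemma \ref{obstr} applies at the center of the left face, with $Hw^{-\theta}=2^{-i}/\ell(\eps)$. If $\theta>1/p$ and $a\ge b$, or if $\theta=1/p$ and $a>b$, then the right-hand side of \eqref{ratio} tends to infinity as $\eps\to0$. A suitable choice of $\eps=\eps_i$ proves \eqref{crit} for $\mu_0$.

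In (iii), we take the step function \eqref{step}, which lies in $H^\theta_p$ for $\theta<1/p$. Lemma \ref{obstr}(b) and $\omega_b(w)\gtrsim w^{2-1/p}$ give $\rho(cw^2)\ge cw^{1/p-s}$ for small $w$. Hence \eqref{crit} holds for $\mu_0$ as soon as
$$
\frac{2(s-\theta)}{a+\theta}<s-\frac1p .
$$
If $a+\theta>2$, this is true for all large $s$.\qed

\section{Applications}\label{sec:app}

\subsection{Hilbertian penalties}

For $p=2$ the two thresholds are $5/2$ and $3/2$. Thus a non-negativity constraint never affects the rate \eqref{opt} for problems of degree $a\le2$, whereas the heat semigroup covers no positive smoothness at all when $a=2$.

For $a=4$ and an $H^2$-penalty, the picture is different. By Theorem \ref{class}(i), convergence fails for some non-negative $\xdag\in H^\theta$ whenever $\theta<1/2$. For $1/2<\theta<2$, the sharp exponent is $(2\theta-1)/(2\theta+5)$ in place of $\theta/(4+\theta)$.

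As a last example, take $D(F)=K_1$, $a=2$, and an $H^1$-penalty. For the piecewise constant solution \eqref{step}, Theorem \ref{upper} and the proof of Theorem \ref{lower} give $\err(\delta;\xdag,F_0)\sim\delta^{1/6}$. Without the constraint, the rate is $\delta^{1/5}$ by \cite{MH}.

\subsection{Bounded domains}

Let $\Omega$ be a Lipschitz domain with $\overline\Omega\subset(0,1)^d$, and define all spaces on $\Omega$ by restriction. The extension operator of \cite{Ry} transfers \eqref{interp}, and hence Lemma \ref{reduce}, to $\Omega$. If $\theta<1$, truncation is bounded in $B^\theta_{p,\infty}$, so every admissible $\xdag\in B^\theta_{p,\infty}(\Omega)$ has an admissible extension to $\T^d$ of comparable norm. Restricting the elements of Proposition \ref{approx}, we see that the first assertion of Theorem \ref{upper} holds on $\Omega$ for $\theta<1$ and all $s>\theta$.

\subsection{Inverse radiative problem}

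We consider a periodic version of the problem in \cite[Section 5.4]{CHY}. The coefficient $x\in K_1$ is to be recovered from the solution $u(x)$ of
$$
B_xu:=-\Delta u+(1+x)u=f\qquad\text{in }\T^d,
$$
where $f\in L^\infty$ and $f\ge f_0$ for a constant $f_0>0$.

\begin{Lemma}
For $0<a\le2$, the operator $F:K_1\to Y:=H_p^{2-a}$, $F(x):=u(x)$, satisfies Assumption \ref{ass} at every $\xdag\in K_1$.
\end{Lemma}

\begin{proof}
We have $B_x=(2-\Delta)-(1-x)$. The operator $(2-\Delta)^{-1}$ preserves positivity and has norm $1/2$ on every $L^r$. The Neumann series shows that $u(x)\ge f_0/2$, and that $B_x:H^2_r\to L^r$ is an isomorphism for $1<r<\infty$, uniformly in $x\in K_1$. By duality and interpolation, so is $B_x:H_p^{2-a}\to H_p^{-a}$.

The functions $u(\xdag)$ and $1/u(\xdag)$ lie in $W^{2,r}$ for all $r<\infty$. They are therefore pointwise multipliers of $L^q$ and $H^2_q$, and hence of $H_p^{-a}$. Now \eqref{two} follows from
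$$
B_x\big(u(x)-u(\xdag)\big)=(\xdag-x)\,u(\xdag).
$$
Since $\xdag\in K_1$ is arbitrary and $X\hookrightarrow U$ is compact, $F$ is weakly sequentially continuous.
\end{proof}

Since $1<2-1/p$ and $2<3-1/p$, Theorem \ref{upper} yields the following result.

\begin{Corollary}
Let $\xdag\in K_1$ and $0<\theta<s$.
\begin{enumerate}
\item[\rm(i)] For data in $H^1_p$ and $\xdag\in B^\theta_{p,\infty}$, we have $\|x^\delta-\xdag\|_p=O(\delta^{\frac\theta{1+\theta}})$.
\item[\rm(ii)] For data in $L^p$ and $\xdag\in H^\theta_p$ with $\theta\ge d/p$, we have $\|x^\delta-\xdag\|_p=O(\delta^{\frac\theta{2+\theta}})$.
\end{enumerate}
\end{Corollary}

The corresponding result in \cite{CHY}, for Dirichlet conditions, concerns data in $H^1_p$ with $\theta<s=1$ and $p>d$.

\section{Appendix: depth of local minima}

For a continuous function $v$ on a cube $\sigma$, put $W(v,\sigma):=\min_{\partial\sigma}v-\min_\sigma v\ge0$.

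\begin{Lemma}\label{wells}
Let $d'\ge1$, $t=2^{-J}$, and $v=\sum_{j=0}^Jv_j$, where $v_j$ is a trigonometric polynomial on $\T^{d'}$ of degree at most $2^{j+1}$. Then
$$
\Big(\sum_{\sigma\in\Q_J}W(v,\sigma)^p\Big)^{1/p}\lesssim t\sum_{j=0}^J2^{j(1+d'/p)}\|v_j\|_p .
$$
\end{Lemma}

\begin{proof}
We work in $[0,1]^{d'}$. For a polynomial $P$ of degree at most $d'$, there are at most $N:=(d')^{d'}$ cubes $\sigma\in\Q_J$ with $W(P,\sigma)>0$. Indeed, by Sard's theorem, we can add an arbitrarily small linear function to $P$ so that all critical points become nondegenerate. Each of the cubes in question still contains a critical point in its interior, and B\'ezout's theorem bounds the number of these points by $N$.

For $0\le l\le J$ and $R\in\Q_l$, let $P_R$ be the Taylor polynomial of degree $d'$ of $\sum_{j<l}v_j$ at $\xi_R$. For $\sigma\in\Q_J$, let $R(\sigma)$ be the smallest dyadic cube $R\supset\sigma$ with $W(P_R,\sigma)=0$, and let $l(\sigma)$ be its level. Such a cube exists because $P_R=0$ at level $0$. A cube $R\in\Q_l$ contains at most $N$ cubes $\sigma$ with $l(\sigma)<l$, since $W(P_R,\sigma)>0$ for these. Applying this to the children of $R$, we obtain
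\begin{equation}\label{count}
\#\{\sigma\subset R\mid l(\sigma)\le l\}\le2^{d'}N\qquad\forall R\in\Q_l ,
\end{equation}
which is trivially true for $l=J$ as well.

Since $W(v,\sigma)\le W(P,\sigma)+\osc_\sigma(v-P)$, the choice $P=P_{R(\sigma)}$ gives $W(v,\sigma)\lesssim t\sum_jb_j(\sigma)$, where
$$
b_j(\sigma):=\begin{cases}\sup_\sigma|\nabla v_j|&\text{if }j\ge l(\sigma),\\ 2^{-d'l(\sigma)}\sup_{R(\sigma)}|\nabla^{d'+1}v_j|&\text{if }j<l(\sigma).\end{cases}
$$
Fix $j$. Group the cubes with $l(\sigma)\le j$ by their ancestor in $\Q_j$, and the others by $R(\sigma)$. By \eqref{count} and Lemma \ref{std}(ii),
\begin{align*}
\sum_\sigma b_j(\sigma)^p&\lesssim\sum_{R\in\Q_j}\sup_R|\nabla v_j|^p+\sum_{l>j}2^{-d'lp}\sum_{R\in\Q_l}\sup_R|\nabla^{d'+1}v_j|^p\\
&\lesssim2^{j(p+d')}\|v_j\|_p^p\Big(1+\sum_{l>j}2^{-(l-j)d'(p-1)}\Big).
\end{align*}
The series converges because $p>1$. Minkowski's inequality completes the proof.
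\end{proof}

\end{document}
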